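\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Geodesic distances in vector models\\ and the higher-spin limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study geodesic information distances between vector models. Basile,
Campoleoni, Pekar and Skvortsov found that a chain of renormalization-group
flows from $O(MN)$ to $O(N)^M$ has length proportional to $\sqrt M$ in Planck
units, and inferred a power-like decay of higher-spin anomalous dimensions.
On the lattice, we prove non-perturbatively that this chain has length of order
$\sqrt{M/N}$, for every $N$ and in every dimension. We also prove that the
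distance between its endpoints is at most of order $1/\sqrt N$, uniformly in
$M$. At large $N$ we determine this distance exactly: it is attained by a single
flow, and it has a closed continuum form for both bosons and fermions. Finally,
we let the number of propagating fields vary, with a Planck scale that follows
their kinetic terms. The distance between the $O(n_0)$ and $O(n)$ models is then
bounded above and below by multiples of $\log(n/n_0)$, so that higher-spin
anomalous dimensions decay exponentially without any matrix degrees of freedom.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Much of what is believed about consistent theories of quantum gravity was
learned from string theory, and the swampland program~\cite{Vafa} needs tests
of its conjectures in other settings. The distance conjecture~\cite{OV} is a
good candidate, because holography turns it into a statement about conformal
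field theories (CFTs)~\cite{BC1,PRVV}: higher-spin currents should become
conserved at infinite distance, with anomalous dimensions that decay
exponentially. On conformal manifolds, higher-spin points are known to lie at
infinite distance~\cite{BC2}, there are universal bounds in two
dimensions~\cite{OW}, and large classes of gauge theories have been
analyzed~\cite{CM,CUV}.

Vector models, which are dual to higher-spin gravity~\cite{KP}, lie outside
these results. Their higher-spin limit is controlled by an integer, the rank.
Basile, Campoleoni, Pekar and Skvortsov~\cite{BCPS} proposed to connect
different ranks by renormalization group (RG) flows of multicritical models,
and to measure these flows with the information metric~\cite{OS,Dolan,Stout1}.
They joined the $O(MN)$ model to $M$ decoupled $O(N)$ models by splitting off
one factor at a time. Using the large-$N$ saddle point, with an
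$\epsilon$-expansion or a numerical fit in $d=3$, they found a length
proportional to $\sqrt M$ in Planck units. Anomalous dimensions differ by a
factor $1/M$ between the endpoints. This led to a power-like decay, and to the
suggestion that exponential decay requires matrix-like degrees of freedom.
Basile and Montella~\cite{BM} later developed the sum over elementary steps
into a general prescription for discrete landscapes. In a different approach,
Stout~\cite{Stout2} treated the rank as a continuous parameter and argued that
large-$N$ limits, including that of the $O(N)$ model, are logarithmic
singularities of an information metric.

The distance in the conjecture is a geodesic one. To our knowledge, no
minimization over arbitrary paths has been carried out for these models, and
the length of the chain has not been controlled in the relevant regime
$M\gg N$. We address both problems. Writing $\Delta$ for lengths in Planck
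units, our results are the following.
\begin{enumerate}
\item The chain of~\cite{BCPS} has length of order $\sqrt{M/N}$, for all $N$
and all sufficiently large $M$, uniformly in the volume
(eq.~\eqref{eq:chain}). This proves the $\sqrt M$ law, in $d=3$ in particular,
and corrects its dependence on $N$.
\item The geodesic distance between the same endpoints is at most of order
$1/\sqrt N$, however large $M$ is (eq.~\eqref{eq:direct}). For $N\to\infty$ at
fixed $M$,
\begin{equation}\label{eq:summary}
 \Delta_{\rm chain}\sim \ell\,\frac{M-1}{\sqrt{MN}}\,,\qquad
 \Delta_{\rm geo}\sim \ell\,\sqrt{\frac{M-1}{MN}}\,,
\end{equation}
with an explicit constant $\ell$. With the continuum Zamolodchikov metric in
$d=3$, one has $\ell=1/(4\sqrt2\,\pi)$ for both bosons and fermions.
\item An infinite distance does arise when the number of propagating fields
grows. With the normalization specified in section~\ref{sec:rank}, the geodesic
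distance from $O(n_0)$ to $O(n)$ lies between two positive multiples of
$\log(n/n_0)$ (eq.~\eqref{eq:log}).
\end{enumerate}
The logarithm agrees with the expectation of~\cite{Stout2}. Here it is obtained
with integer ranks, local interpolating actions and a running Planck scale, and
the lower bound applies to every path in the theory space. All our finite-$N$
statements are rigorous inequalities for regulated bosonic models. The
continuum and fermionic results hold at leading order in $1/N$.

Section~\ref{sec:tools} defines the distances and collects two inequalities.
Sections~\ref{sec:finite} and~\ref{sec:large} describe the models at finite and
large $N$. The distances are evaluated in section~\ref{sec:distances}, and
their meaning for the swampland is discussed in section~\ref{sec:swamp}.
Appendix~\ref{app:step} contains the lower bound for one step of the chain.

\section{Information distances in theory space}\label{sec:tools}

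\subsection{Lengths and geodesics}

We work on a periodic hypercubic lattice in $d$ dimensions, with unit spacing,
even side at least $4$, and $V$ sites. All actions are translation invariant
and \emph{confining}, meaning that the on-site potential exceeds a positive
multiple of the squared field, minus a constant. All moments then exist, and we
may integrate by parts in field space. Expectation values of local quantities
refer to a single site.

The intensive information metric~\cite{OS,Dolan} and the length of a path of
actions $S_u$ are
\begin{equation}\label{eq:metric}
 G(\delta S)=\frac1V\Var(\delta S)\,,\qquad
 L=\int du\,\sqrt{G(\partial_uS_u)}\,.
\end{equation}
When the action is linear in the couplings, $G$ is the Hessian of
$V^{-1}\log Z$, which is the definition used in~\cite{BCPS}. Planck units are
obtained by dividing by $\sqrt{C_T}$~\cite{BC1,BCPS}. For $n$ scalar fields we
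take $C_T=n$, in units of a free scalar, so that
\begin{equation}\label{eq:bulk}
 \Delta=L/\sqrt n\,.
\end{equation}
Each critical factor shifts the true $C_T$ by an amount of order one. If all
ranks are at least $N$, this is a relative correction of order $1/N$, whatever
the number of factors. The geodesic distances $L_{\rm geo}$ and
$\Delta_{\rm geo}$ are infima over piecewise smooth paths.

\subsection{Two inequalities}

Consider a straight segment $S_u=S^{(0)}+uH$, with $0\le u\le1$. Since
$\partial_u\vev H_u=-\Var_uH$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:jeffreys}
 L^2\le\int_0^1du\,\frac{\Var_uH}{V}=\frac{\vev H_0-\vev H_1}{V}\,.
\end{equation}
This is the known bound of the Fisher length by the symmetrized relative
entropy~\cite{Crooks,Nielsen}. Related estimates for domain walls appear
in~\cite{BM}. It is useful here because it involves only one-point functions at
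the endpoints.

For lower bounds we need to know that fields are not sharply concentrated. Let
$X$ be a vector field on field space with constant or linear coefficients, and
set $A=XS-\operatorname{div}X$. Integration by parts gives the
Schwinger--Dyson identity
\begin{equation}\label{eq:SD}
 \vev{XF}=\vev{AF}\,,
\end{equation}
and in particular $\vev{A^2}=\vev{XA}=\vev{X^2S}$. Let $w$ be a polynomial
with $Xw\ge0$, and let $w_0$ be any function of the variables on which $X$ does
not act. Take $F$ to be $w-w_0$ truncated to the interval
$[-\varepsilon,\varepsilon]$. Then $|F|\le\varepsilon$, and \eqref{eq:SD}
implies
\begin{equation}\label{eq:anti}
 \big\langle (Xw)\,\mathbf 1_{|w-w_0|\le\varepsilon}\big\rangle
 \le\varepsilon\,\vev{X^2S}^{1/2}\,.
\end{equation}

\section{Multicritical models at finite \texorpdfstring{$N$}{N}}\label{sec:finite}

\subsection{Actions and paths}

The $O(k)$ model has action
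\begin{equation}\label{eq:Sk}
 S_k[\phi]=\sum_x\Big(\frac12(\nabla\phi)^2+\frac{r_k}{2}\,\phi^2
 +\frac{g_k}{k}\,(\phi^2)^2\Big)\,,\qquad \phi(x)\in\mathbb R^k\,,
\end{equation}
with a nearest-neighbour gradient. We allow any sequence of couplings such that
\begin{equation}\label{eq:hyp}
 |r_k|\le r_+\,,\qquad 0<g_-\le g_k\le g_+\,,\qquad
 |r_k-r|+|g_k-g|\le R/k\,.
\end{equation}
This includes the choice made in~\cite{BCPS}, which in our notation is
\begin{equation}\label{eq:theirs}
 r_k=0\,,\qquad g_k=\frac{g\,k}{k+8}\,.
\end{equation}
With a hard cutoff, criticality requires a negative bare mass instead. At fixed
$g_k=g$, the $1/k$ expansion gives a critical value
$r_k=r+\mathcal O(1/k)$~\cite{MZ}, which is also of the form~\eqref{eq:hyp}.
The proofs use only~\eqref{eq:hyp}. Below, $c$ and $C$ denote positive
constants that depend only on $d$ and on the constants in~\eqref{eq:hyp}. They
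never depend on the ranks, on $M$ or on $V$.

The multicritical theory space has fields $\phi_a\in\mathbb R^{N_a}$, with
$a=1,\dots,M$ and total rank $n=\sum_aN_a$. It consists of all confining
actions
\begin{equation}\label{eq:multi}
 S=\sum_x\Big(\frac12\sum_a(\nabla\phi_a)^2+\frac12\sum_a m_a^2\,\phi_a^2
 +\sum_{a,b}\lambda_{ab}\,\phi_a^2\phi_b^2\Big)\,,
\end{equation}
with $m_a^2$ real and $\lambda$ positive semidefinite. Unless stated otherwise
we take $N_a=N$. Each partition $\pi$ of $\{1,\dots,M\}$ then defines a theory
$S_\pi$, in which the fields of every block $I\in\pi$ form a decoupled
$O(|I|N)$ model.

We compare two paths from $O(MN)$ to $O(N)^M$. The \emph{chain}
of~\cite{BCPS} consists of the $M-1$ straight segments
\begin{equation}\label{eq:step}
 O((q+1)N)\ \longrightarrow\ O(qN)\times O(N)\,,\qquad q=M-1,\dots,1\,,
\end{equation}
with the remaining factors as decoupled spectators. The \emph{direct path} is
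the single straight segment between the two endpoints.

\subsection{Moment bounds}

Apply \eqref{eq:SD} to the $O(k)$ model, with $F=1$ and with $X$ the generator
of rescalings of $\phi$. This gives
\begin{equation}\label{eq:virial}
 k=\vev{(\nabla\phi)^2}+r_k\vev{\phi^2}+\frac{4g_k}{k}\vev{(\phi^2)^2}\,.
\end{equation}
Let $y_k=\vev{(\phi^2)^2}/k^2$. Since $\vev{\phi^2}\le k\sqrt{y_k}$, we have
$4g_ky_k\le1+r_+\sqrt{y_k}$, and therefore
\begin{equation}\label{eq:moments}
 y_k\le C\,,\qquad \vev{\phi^2}+\vev{(\nabla\phi)^2}\le Ck\,,\qquad
 4g_ky_k\le1\ \text{ if }r_k\ge0\,.
\end{equation}

\section{Multicritical models at large \texorpdfstring{$N$}{N}}\label{sec:large}

\subsection{Information metric for bosons}\label{sec:largemetric}

We now send $N\to\infty$ with $M$ and the lattice fixed. Let
$D=(-\nabla^2+m^2)^{-1}$, and fix $m^2>0$ by the gap equation
\begin{equation}
 m^2=r+4g\,D(0)\,.
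\end{equation}
The solution exists and is unique, because $m^2-4gD(0)$ increases from
$-\infty$ to $+\infty$ on a finite lattice. In terms of
$O_a=(\phi_a^2-ND(0))/\sqrt{2N}$, an affine change of couplings brings
\eqref{eq:multi} to the form
\begin{equation}\label{eq:fj}
 S=\sum_x\Big(\frac12\sum_a\phi_a(-\nabla^2+m^2)\phi_a
 +\frac12\sum_{a,b}f_{ab}\,O_aO_b+\sum_aj_aO_a\Big)+\text{const}\,,
\end{equation}
where $f=4N\lambda\ge0$. Let $P_\pi$ be the orthogonal projector onto the
vectors of $\mathbb R^M$ that are constant on the blocks of $\pi$. Its rank is
the number of blocks $|\pi|$. Expanding \eqref{eq:Sk}, and using
\eqref{eq:hyp} and the gap equation, one finds that $S_\pi$ sits at
\begin{equation}\label{eq:points}
 f=4g\,P_\pi+\mathcal O(N^{-1})\,,\qquad j=\mathcal O(N^{-1/2})\,.
\end{equation}

In the Gaussian measure with covariance $D$, each $O_a$ is a normalized sum of
$N$ independent, identically distributed, centred vectors with an exponential
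moment. By the central limit theorem, the $O_a$ converge to Gaussian fields
with covariance $\delta_{ab}D(x-y)^2$. Moreover, each fixed exponential moment
of the $O_a$ is bounded for large $N$. Since $f\ge0$, the interaction weight in
\eqref{eq:fj} is at most $\exp(-\sum j_aO_a)$. The expectation of this weight
times any polynomial in the $O_a$ therefore converges. Derivatives with respect
to $f$ and $j$ are expectations of the same type, so the convergence is uniform
on compact sets of couplings.

Let $B(p)>0$ be the Fourier transform of $D(x)^2$. The limiting measure is
Gaussian, with inverse covariance $Q(p)=f+B(p)^{-1}$ and mean
$\mu=-Q(0)^{-1}j$. Thus $G$ converges, uniformly on compact sets, to the
positive definite Fisher metric of this Gaussian family,
\begin{equation}\label{eq:Ginf}
 G_\infty=\delta\mu^{T}Q(0)\,\delta\mu
 +\frac1{2V}\sum_p\Tr\big(Q(p)^{-1}\delta f\big)^2\,.
\end{equation}
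In a basis where $f$ is diagonal, with eigenvalues $f_a$, the second term is
\begin{equation}\label{eq:spectral}
 \sum_{a,b}\kappa(f_a,f_b)\,\delta f_{ab}^2\,,\qquad
 \kappa(s,s')=\frac1{2V}\sum_p\frac{1}{(s+B(p)^{-1})(s'+B(p)^{-1})}\,.
\end{equation}

This term is of order $N^0$, and corresponds to the one-loop determinant around
the saddle point. The order-$N$ metric vanishes along the directions $j=0$,
because the gap is constant there. Dolan~\cite{Dolan} found the same degeneracy
for a single $O(N)$ factor, and lifted it with the determinant. The bosonic
computation of~\cite{BCPS} keeps only the saddle-point free energy. The metric
of order $1/N$ found there along the chain is subleading with respect
to~\eqref{eq:Ginf}.

\subsection{Continuum metric for bosons and fermions}\label{sec:continuum}

The metric \eqref{eq:Ginf} depends on the regulator. A regulator-independent
alternative is the Zamolodchikov metric at a fixed separation,
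\begin{equation}
 G_Z=|x|^{2d}\,\vev{\delta\mathcal L(x)\,\delta\mathcal L(0)}_c\,,
\end{equation}
of the type used to measure distances in~\cite{AB,Basile}. It also applies to
fermions, for which the functional integral is not a probability measure.

Let $2<d<4$. At leading order in $1/N$, the critical multicritical models are
double-trace deformations $\frac12f_{ab}O_aO_b$ of generalized free fields with
propagator $\delta_{ab}|p|^{-2\nu}$. The deformed propagator is
$(f+|p|^{2\nu})^{-1}$, see e.g.~\cite{GK,MZ}. The two cases are:
\begin{itemize}
\item For bosons, $O_a\propto\phi_a^2$ in the free theory, and $\nu=2-d/2$.
The fixed point labelled by $\pi$ is $f=f_*P_\pi$, with $f_*\to\infty$.
\item For fermions, $O_a$ is the Hubbard--Stratonovich field of the $a$-th
$U(N)$ Gross--Neveu model, and $\nu=d/2-1$. The fixed point labelled by $\pi$
is $f=f_*(1-P_\pi)$, with $f_*\to\infty$. This limit identifies the fields
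$O_a$ within each block.
\end{itemize}
By Wick's theorem, $G_Z$ again has the form \eqref{eq:spectral}, now with
\begin{equation}\label{eq:kappaZ}
 \kappa(s,s')=\frac12|x|^{2d}\,\mathcal D_s(x)\mathcal D_{s'}(x)\,,\qquad
 \mathcal D_s(x)=\int_0^\infty d\tau\,e^{-s\tau}\,\mathcal P_\tau(x)\,.
\end{equation}
Here $\mathcal P_\tau$ is the Fourier transform of $e^{-\tau|p|^{2\nu}}$. For
$0<\nu<1$ it is the density of an isotropic stable distribution, so it is
positive and has unit integral.

\section{Evaluating the distances}\label{sec:distances}

\subsection{The direct path at finite \texorpdfstring{$N$}{N}}

In this subsection the ranks $N_1,\dots,N_M$ are arbitrary, and $M\ge2$. Take
$S^{(0)}=S_n[\phi]$ and $S^{(1)}=\sum_aS_{N_a}[\phi_a]$, where
$\phi=(\phi_1,\dots,\phi_M)$. Their difference is $H=H'+H''$, with
\begin{align}
 H'&=g_n\sum_x\Big(\sum_a\frac{(\phi_a^2)^2}{N_a}-\frac{(\phi^2)^2}{n}\Big)\,,\\
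 H''&=\sum_x\sum_a\Big(\frac{r_{N_a}-r_n}{2}\,\phi_a^2
 +(g_{N_a}-g_n)\frac{(\phi_a^2)^2}{N_a}\Big)\,.
\end{align}
By Cauchy--Schwarz $H'\ge0$, so $\vev{H'}_1$ can be dropped
from~\eqref{eq:jeffreys}. At the other endpoint the distribution of $\phi(x)$
is $O(n)$ invariant, which fixes
\begin{equation}\label{eq:angular}
 \vev{(\phi_a^2)^2}_0=\frac{N_a(N_a+2)}{n(n+2)}\,\vev{(\phi^2)^2}_0\,.
\end{equation}
The terms of order $n$ in $\vev{H'}_0$ then cancel, leaving
\begin{equation}\label{eq:cancel}
 \frac{\vev{H'}_0}{V}
 =g_n\Big(\frac{n+2M}{n(n+2)}-\frac1n\Big)n^2y_n
 =2(M-1)\,\frac{n}{n+2}\,g_ny_n\,.
\end{equation}
By \eqref{eq:moments} and \eqref{eq:angular}, we have
$\vev{(\phi_a^2)^2}\le CN_a^2$ at both endpoints. The differences of couplings
in $H''$ are at most $2R/N_a$, so $|\vev{H''}|\le CMV$ at both endpoints.
Inserting these estimates in \eqref{eq:jeffreys} gives
\begin{equation}\label{eq:general}
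 L_{\rm direct}^2\le C\,(M-1)
\end{equation}
for arbitrary ranks. For equal ranks we conclude that
\begin{equation}\label{eq:direct}
 \boxed{\ \Delta_{\rm geo}\big(O(MN),O(N)^M\big)\le\frac{C}{\sqrt N}
 \qquad\text{for all }N,\ M,\ V.\ }
\end{equation}

For the couplings \eqref{eq:theirs} the constant is explicit.
Equation~\eqref{eq:cancel} is at most $(M-1)/2$. Furthermore $H''\le0$, and
\begin{equation}
 -\frac{\vev{H''}_1}{V}=(g_n-g_N)\,n\,y_N
 \le\frac n4\Big(\frac{g_n}{g_N}-1\Big)=\frac{2n(M-1)}{n+8}\,.
\end{equation}
The argument also applies in a periodic box with a sharp momentum cutoff, which
is the regulator of~\cite{BCPS}. The only change is that the left-hand side of
\eqref{eq:virial} is multiplied by the number $\rho$ of modes per unit volume.
With the metric, couplings and regulator of~\cite{BCPS}, one therefore has
\begin{equation}\label{eq:explicit}
 L_{\rm geo}^2\le\frac52\,\rho\,(M-1)\,,\qquad
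 \Delta_{\rm geo}\le\sqrt{\frac{5\rho}{2N}}\,.
\end{equation}

\subsection{The chain at finite \texorpdfstring{$N$}{N}}

Decoupled spectators do not contribute to the variance in \eqref{eq:metric}.
Each step \eqref{eq:step} is thus a direct path with two blocks, and by
\eqref{eq:general} its length is at most $C$. Appendix~\ref{app:step} shows
that its length is at least $c$ whenever $q+1\ge2g_+/g_-$. If
$M\ge4g_+/g_-$, at least $M/2$ of the steps meet this condition. Summing over
steps and dividing by $\sqrt{MN}$, we obtain on the lattice
\begin{equation}\label{eq:chain}
 \boxed{\ c\,\sqrt{\frac MN}\le\Delta_{\rm chain}\le C\,\sqrt{\frac MN}
 \qquad\text{for all }N,\ V\text{ and }M\ge4g_+/g_-.\ }
\end{equation}
No hierarchy between $M$ and $N$ has been assumed.

\subsection{Geodesics at large \texorpdfstring{$N$}{N}}\label{sec:geodesics}

Consider any metric of the form \eqref{eq:spectral} with $\kappa>0$, and define
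\begin{equation}
 \Psi(s)=\int_0^sds'\,\sqrt{\kappa(s',s')}\,.
\end{equation}
We adapt the familiar eigenvalue bound for the geometry of positive
matrices~\cite{Bhatia}. Along a path $f(u)$ the ordered eigenvalues are
Lipschitz functions of $u$. For almost every $u$, their derivatives are the
diagonal entries of $\partial_uf$ in an eigenbasis of $f$, provided that this
basis diagonalizes $\partial_uf$ within each degenerate eigenspace. Dropping
the off-diagonal terms of \eqref{eq:spectral}, the squared speed is at least
$\sum_a(\partial_u\Psi(f_a))^2$. Every path from $f$ to $f'$ thus satisfies
\begin{equation}\label{eq:eigenbound}
 L^2\ge\sum_a\big(\Psi(f_a')-\Psi(f_a)\big)^2\,.
\end{equation}
Suppose that $\pi'$ refines $\pi$, so that $P_{\pi'}-P_\pi$ is a projector of
rank $|\pi'|-|\pi|$. The segment
\begin{equation}\label{eq:line}
 f(u)=f_*\big(P_\pi+u\,(P_{\pi'}-P_\pi)\big)
\end{equation}
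moves $|\pi'|-|\pi|$ eigenvalues together from $0$ to $f_*$, in a fixed basis.
It saturates \eqref{eq:eigenbound}. It is therefore a globally minimizing
geodesic, of length $\Psi(f_*)\sqrt{|\pi'|-|\pi|}$.

\subsubsection{Lattice bosons}

Here $f_*=4g$. The first term of \eqref{eq:Ginf} is non-negative and vanishes
for $j=0$, so \eqref{eq:line} is minimizing for $G_\infty$ even when the masses
are allowed to vary.

It remains to exchange the minimization with the limit $N\to\infty$. Closed
balls of $G_\infty$ are compact. Indeed, $\Psi(s)$ diverges logarithmically at
large $s$, so \eqref{eq:eigenbound} bounds $f$ on a ball. The inequality
$Q(0)\ge B(0)^{-1}$ then bounds $\mu$, and hence $j$. Take a ball around
$(4gP_\pi,0)$ whose radius exceeds the limiting distance. On this ball
$G=(1+o(1))\,G_\infty$ uniformly. A path from $S_\pi$ to $S_{\pi'}$ either stays
in the ball or reaches its boundary. By \eqref{eq:points}, in both cases its
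length is at least the limiting distance minus $o(1)$. The straight segment
attains this value up to $o(1)$. Therefore
\begin{equation}\label{eq:exact}
 \boxed{\ \lim_{N\to\infty}L_{\rm geo}(S_\pi,S_{\pi'})
 =\ell\,\sqrt{|\pi'|-|\pi|}\,,\ }
\end{equation}
where
\begin{equation}\label{eq:ell}
 \ell=\int_0^{4g}ds\,\Big(\frac1{2V}\sum_p\frac1{(s+B(p)^{-1})^2}\Big)^{1/2}.
\end{equation}
Every splitting of one block into two has limiting length $\ell$, whatever the
sizes of the two parts. All chains of $M-1$ splittings thus have length
$(M-1)\ell$, while the direct path has length $\ell\sqrt{M-1}$. This
proves~\eqref{eq:summary}. In the coordinates $\Psi(f_a)$, the chain runs along
the edges of an $(M-1)$-dimensional cube, and the geodesic is its diagonal.

The geodesic is itself an RG trajectory. In terms of the coupling matrix
$F$, normalized to equal $P_\pi$ at the fixed points, the large-$N$ beta
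function of~\cite{BCPS} reads $\dot F=-F+F^2$. It preserves the segment
\eqref{eq:line}, on which $\dot u=-u+u^2$. Hence restricting to RG flows does
not change the large-$N$ distance.

\subsubsection{Bosons and fermions in the continuum}

The minimization above applies to the kernel \eqref{eq:kappaZ}. For fermions
one uses the projectors $1-P_\pi$, which are nested in the opposite order.
Equation~\eqref{eq:exact} then holds in both cases, with $\ell$ replaced by
$\ell_Z=\Psi(\infty)$. Integrating over $s$ first gives
\begin{equation}
 \ell_Z=\frac{|x|^d}{\sqrt2}\int_0^\infty\frac{d\tau}{\tau}\,\mathcal P_\tau(x)\,.
\end{equation}
Now use $\mathcal P_\tau(x)=\tau^{-d/2\nu}\mathcal P_1(\xi)$, with
$\xi=|x|\tau^{-1/2\nu}$. The separation drops out, and the remaining integral
is fixed by the normalization of $\mathcal P_1$:
\begin{equation}\label{eq:ellZ}
 \ell_Z=\sqrt2\,\nu\int_0^\infty d\xi\,\xi^{d-1}\mathcal P_1(\xi)
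 =\frac{\sqrt2\,\nu}{\Omega_{d-1}}\,,\qquad
 \Omega_{d-1}=\frac{2\pi^{d/2}}{\Gamma(d/2)}\,.
\end{equation}
In $d=3$ both models have $\nu=1/2$, so that $\ell_Z=1/(4\sqrt2\,\pi)$.

\subsection{Changing the number of fields}\label{sec:rank}

The theories compared so far have the same total rank. To compare the $O(n_0)$
and $O(n)$ models we must be able to switch fields on. Consider confining
actions for any finite number of real fields,
\begin{equation}\label{eq:bigspace}
 S=\sum_x\Big(\frac12\sum_it_i(\nabla\phi_i)^2+\frac12\sum_im_i^2\phi_i^2
 +\sum_{i,l}\lambda_{il}\,\phi_i^2\phi_l^2\Big)\,,\qquad0\le t_i\le1\,.
\end{equation}
A decoupled field with $t_i=0$ and potential $\phi_i^2/2$ is white noise, and
we identify theories that differ only by such fields. The coefficient $t_i$ is
meaningful only when $\phi_i$ is normalized to be of order one. We impose this
by requiring
\begin{equation}\label{eq:K}
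 \vev{\phi_i^2}\le K\,,\qquad
 \Big\langle\frac{\partial^2S}{\partial\phi_i(x)^2}\Big\rangle\le K
 \qquad\text{for all }i\,,
\end{equation}
where $K$ is any fixed, sufficiently large constant.

We also need a Planck scale along such paths. The traceless stress tensor of
$\phi_i$ is proportional to $t_i$, which motivates the definition
\begin{equation}\label{eq:running}
 \mathcal C=\sum_it_i^2>0\,,\qquad
 \Delta=\int du\,\sqrt{G(\partial_uS_u)/\mathcal C}\,.
\end{equation}
This reduces to \eqref{eq:bulk} on the multicritical theory space. We write
$\Delta_{\rm geo}(n_0,n)$ for the resulting distance between the $O(n_0)$ and
$O(n)$ models, minimized over all paths that obey \eqref{eq:K}.

\subsubsection{Lower bound}

Split the lattice into even and odd sites. For odd $x$, let $h_i(x)$ be the sum
of $\phi_i$ over the neighbours of $x$, and set $z_i(x)=\phi_i(x)h_i(x)$.
Condition on all the absolute values $|\phi_i(x)|$, and on all the signs at
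even sites. The action depends on the remaining signs only through
$-\sum_{x\,\rm odd}\sum_it_iz_i(x)$. These signs are therefore conditionally
independent, and $z_i(x)$ has conditional variance $z_i^2/\cosh^2(t_iz_i)$.
Variations of the potential are conditionally constant. Since a variance is at
least the mean conditional variance, every variation of the couplings satisfies
\begin{equation}\label{eq:condvar}
 G\ge\frac12\sum_i\delta t_i^2\,\Big\langle\frac{z_i^2}{\cosh^2z_i}\Big\rangle\,.
\end{equation}

Apply \eqref{eq:anti} with $X=\partial/\partial\phi_i(x)$ and $w=\phi_i(x)$.
Then apply it with $X=\partial/\partial\phi_i(y)$ and $w=h_i(x)$, where $y$ is
a neighbour of $x$. By \eqref{eq:K}, each of the events
$|\phi_i(x)|\le\varepsilon$ and $|h_i(x)|\le\varepsilon$ has probability at
most $\varepsilon\sqrt K$. Choose $\varepsilon=1/(8\sqrt K)$. Moreover
$\vev{|z_i|}\le2dK$, so $|z_i|>8dK$ has probability at most $1/4$. With
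probability at least $1/2$, therefore, $1/(64K)\le|z_i|\le8dK$. Hence
\begin{equation}
 G\ge4\alpha_-^2\sum_i\delta t_i^2\,,\qquad
 \alpha_-=\frac1{256\,K\cosh(8dK)}\,.
\end{equation}
Let $|t|=\sqrt{\mathcal C}$ be the Euclidean norm of the vector $(t_i)$. For
$n\ge n_0$, every path from $O(n_0)$ to $O(n)$ obeys
\begin{equation}\label{eq:loglower}
 \Delta\ge2\alpha_-\int\frac{|dt|}{|t|}\ge\alpha_-\log\frac n{n_0}\,.
\end{equation}

\subsubsection{Upper bound}

Let $2k\le k'\le4k$, and write $\Phi=(\phi,\chi)$, with $\phi\in\mathbb R^k$
and $\chi\in\mathbb R^{k'-k}$. Consider the straight segment between
\begin{equation}
 S^{(0)}=S_k[\phi]+\frac12\sum_x\chi^2\qquad\text{and}\qquad
 S^{(1)}=S_{k'}[\Phi]\,.
\end{equation}
At both endpoints, \eqref{eq:moments} and the moments of white noise bound
$\vev{(\nabla\Phi)^2}$, $\vev{\Phi^2}$ and $\vev{(\Phi^2)^2}/k$ by $Ck$. Thus
$L^2\le Ck$ by \eqref{eq:jeffreys}. Since $\mathcal C\ge k$ on the segment, its
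length in Planck units is at most $C$.

We must check that the segment obeys \eqref{eq:K}. Let $X$ generate rescalings
of $\Phi$. For $s\ge0$ one has $r_ks+4g_ks^2/k\ge s-Ck$, and likewise for $k'$.
It follows that $XS\ge\sum_x(\Phi^2-Ck)$ for every field configuration at both
endpoints, and by linearity along the whole segment. Since $\vev{XS}=k'V$, we
get $\vev{\Phi^2}\le Ck$. The segment preserves $O(k)\times O(k'-k)$, and each
factor has rank at least $k$. Hence $\vev{\Phi_i^2}\le C$ for every component.
Finally,
\begin{equation}
 \frac{\partial^2S}{\partial\Phi_i(x)^2}\le2d+1+r_++\frac{12g_+}{k}\,\Phi(x)^2
\end{equation}
has bounded expectation. So \eqref{eq:K} holds once $K$ exceeds a constant that
is independent of $k$ and $V$.

Any $n\ge2n_0$ can be reached from $n_0$ by $\lfloor\log_2(n/n_0)\rfloor$ such
segments, doubling the rank at every step except possibly the last. Together
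with \eqref{eq:loglower}, this proves
\begin{equation}\label{eq:log}
 \boxed{\ \alpha_-\log\frac n{n_0}\le\Delta_{\rm geo}(n_0,n)
 \le\alpha_+\log\frac n{n_0}\qquad\text{for all }n\ge2n_0\,,\ }
\end{equation}
with positive constants $\alpha_\pm$ independent of $n_0$, $n$ and $V$. The
last condition in \eqref{eq:hyp} was not needed.

The conclusion does not depend on the precise form of \eqref{eq:running}. The
upper bound holds whenever $\mathcal C$ is at least a constant times the number
of fields with $t_i=1$. The lower bound holds whenever $\mathcal C$ is at most
a constant times $\sum_it_i^2$. Some restriction of the second kind is
necessary: if fields with arbitrarily small $t_i$ were counted in full, one
could raise the Planck mass at no cost.

\section{Consequences for the swampland}\label{sec:swamp}

In the critical $O(n)$ model in $d=3$, the singlet currents of even spin
$s\ge4$ have anomalous dimensions (see e.g.~\cite{GiK})
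\begin{equation}
 \gamma_s(n)=\frac{16\,(s-2)}{3\pi^2(2s-1)}\,\frac1n+\mathcal O(n^{-2})\,.
\end{equation}
Our results express their decay in terms of distance.

If only elementary splittings are admitted, as in~\cite{BCPS,BM}, then
\eqref{eq:chain} confirms the power law. The ratio
$\gamma_s(MN)/\gamma_s(N)\sim1/M$ is of order $1/(N\Delta_{\rm chain}^2)$. This
law, however, comes from the choice of path. In terms of the geodesic distance,
\eqref{eq:summary} gives
\begin{equation}
 \frac{\gamma_s(MN)}{\gamma_s(N)}\sim1-\frac{N\Delta_{\rm geo}^2}{\ell^2}
\end{equation}
for $N\to\infty$ at fixed $M$, and \eqref{eq:direct} shows that
$\Delta_{\rm geo}$ stays bounded when $M\gg N$ as well.

The boundedness does not place the higher-spin limit at finite distance from a
fixed theory, because the reference point $O(N)^M$ moves with $M$. In fact
\eqref{eq:loglower} depends only on the kinetic terms at the endpoints, so
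$O(N)^M$ is itself at distance at least $\alpha_-\log M$ from $O(N)$. With a
fixed reference theory, \eqref{eq:log} gives
\begin{equation}\label{eq:decay}
 e^{-\Delta_{\rm geo}/\alpha_-}\ \lesssim\ \frac{\gamma_s(n)}{\gamma_s(n_0)}
 \ \lesssim\ e^{-\Delta_{\rm geo}/\alpha_+}\qquad(n\to\infty)\,,
\end{equation}
up to factors independent of $n$. In this geometry the higher-spin limit is at
infinite distance and is approached exponentially fast, although the models
contain only vector degrees of freedom. The form of the decay therefore gives
no reason to separate higher-spin gravity from the string landscape.

Three questions remain open. The constants $\alpha_\pm$ are far from optimal
and depend on the regulator, and we have not shown that the decay
\eqref{eq:decay} has a single asymptotic rate. The finite-$N$ proofs rely on a
positive measure, so they do not cover fermions. Finally, the normalization
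\eqref{eq:running} is a definition on the boundary, and it would be valuable to
derive it from a bulk description.

\appendix

\section{A lower bound for a single step}\label{app:step}

Let $k=qN$, with $q+1\ge2g_+/g_-$. Consider the segment from
$S^{(0)}=S_{k+N}[\phi,\chi]$ to $S^{(1)}=S_k[\phi]+S_N[\chi]$, where
$\phi\in\mathbb R^k$ and $\chi\in\mathbb R^N$. We show that $G\ge c$ for
$1/2\le u\le1$, which bounds the length of the step from below.

The quartic part of $S_u$ is
$\lambda_1(\phi^2)^2+2\lambda_0\phi^2\chi^2+\lambda_2(\chi^2)^2$, with
\begin{equation}
 \lambda_0=\frac{(1-u)\,g_{k+N}}{k+N}\,,\qquad
 \lambda_1=\lambda_0+\frac{u\,g_k}{k}\,,\qquad
 \lambda_2=\lambda_0+\frac{u\,g_N}{N}\,.
\end{equation}
Thus $0\le\lambda_0\le g_+/k$, and both $k\lambda_1$ and $N\lambda_2$ lie in
$[g_-/2,g_+]$. Repeat the derivation of \eqref{eq:virial}, rescaling $\phi$ and
$\chi$ separately. The mixed term is non-negative and can be dropped, so
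\begin{equation}
 \vev{(\phi^2)^2}\le Ck^2\,,\qquad\vev{(\chi^2)^2}\le CN^2\,,\qquad
 \vev{\phi^2\chi^2}\le CkN\,.
\end{equation}
The last bound follows from the first two by Cauchy--Schwarz. Every term of
$S_u$ that contains $\chi(x)$ is homogeneous in $\chi(x)$, of degree at most
four, and its absolute value has expectation at most $CN$. Using this fact, and
direct differentiation for the first inequality, we find
\begin{equation}\label{eq:second}
 \Big\langle\frac{\partial^2S_u}{\partial\chi_i(x)^2}\Big\rangle\le C\,,\qquad
 \vev{X^2S_u}\le C\quad\text{for}\quad
 X=\frac1{\sqrt N}\,\chi(x)\cdot\frac{\partial}{\partial\chi(x)}\,.
\end{equation}

The first bound and \eqref{eq:anti} give
$\Prob(\chi_i^2\le2\eta)\le C\sqrt\eta$ for each component. If
$\chi^2\le\eta N$, at least half of the components satisfy
$\chi_i^2\le2\eta$. By Markov's inequality we can therefore fix a constant
$\eta>0$ such that
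\begin{equation}\label{eq:notsmall}
 \Prob(\chi^2\le\eta N)\le\tfrac14\,.
\end{equation}
Next let $w=\chi(x)^2/\sqrt N$, so that $Xw=2\chi(x)^2/N$. For any $w_0$ that
does not depend on $\chi(x)$, the second bound in \eqref{eq:second} and
\eqref{eq:anti} give
\begin{equation}\label{eq:notclose}
 \Prob\big(|w-w_0|\le\varepsilon,\ \chi^2>\eta N\big)
 \le\frac{C\varepsilon}{2\eta}\le\frac18\,,
\end{equation}
where the last inequality fixes a constant $\varepsilon>0$.

Now condition on $\phi$ everywhere and on $\chi$ at the even sites. The
variables $\chi(x)$ at odd sites are conditionally independent. The difference
$H=S^{(1)}-S^{(0)}$ is a sum of on-site terms $H_x$. Each is a quadratic
polynomial in $w$, with leading coefficient
\begin{equation}
 \beta=g_N-\frac{g_{k+N}}{q+1}\ge\frac{g_-}{2}\,.
\end{equation}
The conditional mean of $H_x$ is at least the minimum of this polynomial.
Subtracting it from $H_x$ therefore leaves $\beta(w-w_+)(w-w_-)$, with real
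roots $w_\pm$ that depend only on the conditioned variables. By
\eqref{eq:notsmall} and \eqref{eq:notclose}, both $|w-w_+|$ and $|w-w_-|$
exceed $\varepsilon$ with probability at least $1/2$. Summing the conditional
variances over the $V/2$ odd sites gives
\begin{equation}
 G=\frac{\Var H}{V}\ge\frac{\beta^2\varepsilon^4}{4}\,.
\end{equation}
The step thus has length at least $g_-\varepsilon^2/8$, independently of $q$,
$N$ and $V$.

\end{document}
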